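\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newtheorem*{Quest}{Question}

\title{Linearizability of flows on noncompact spaces by embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim and Arathoon determined which flows embed into a finite-dimensional linear flow when the state space is compact or is the basin of a compact attractor, and they asked about the remaining flows.
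We settle this question for $C^0$ embeddings, giving necessary and sufficient conditions for an arbitrary flow on a locally compact subset of a Euclidean space.
For flows with countably many compact minimal sets the conditions are purely dynamical.
In general there is also an algebraic obstruction, caused by slow drift along families of minimal sets.
Consequences include a global Hartman-Grobman type theorem requiring neither hyperbolicity nor stability, and the linearizability of all complete rescalings of zero-free polynomial vector fields in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Phi\colon\R\times X\to X$ be a continuous flow, such as the flow of a system of ordinary differential equations
\[
\dot x=v(x)
\]
on a manifold $X$.
Following Kvalheim and Arathoon \cite{KA}, call $F\colon X\to\R^n$ \concept{linearizing} if some matrix $B$ satisfies
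\[
F\circ\Phi^t=e^{Bt}\circ F\qquad(t\in\R).
\]
We call $(X,\Phi)$ \concept{linearizable} if, for some $n$, there is a linearizing map that is a $C^0$ embedding, i.e., a homeomorphism onto its image.
Allowing $\C^n$ as the target does not change this notion.

Linearizability was characterized in \cite{KA} for compact state spaces and for connected state spaces containing a nonempty compact attractor.
This leaves out saddles and every flow with an orbit that escapes in both directions of time.
The following was left open in \cite[\S4]{KA}.

\begin{Quest}
Which flows on noncompact state spaces without compact attractors are linearizable?
\end{Quest}

Theorem~\ref{th:general} answers this with no assumption on the flow.
As in \cite{KA}, we assume throughout that $X$ is locally compact and homeomorphic to a subspace of a Euclidean space.
The question was also posed for $C^k$ embeddings with $k\geq1$, which we do not treat.

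\subsection{Related work}\label{sec:related}

The closest results are \cite[Thms~2,~3]{KA}.
They say that a flow on a compact space is linearizable exactly when it comes from a torus action with finitely many orbit types, and that a flow on the basin of a compact attractor is linearizable exactly when the attractor is linearizable and has asymptotic phase.
The case of a globally asymptotically stable equilibrium goes back to McCann \cite{McCann}, and Kvalheim and Sontag \cite{KS} showed that on a manifold it needs no extra dimensions.

Outside these settings, Liu, Ozay, and Sontag \cite{LOS} found an obstruction for systems with precompact forward orbits and countably many limit sets.
Arathoon and Kvalheim \cite{AK} constructed linearizable planar flows with any countable number of isolated equilibria.
More recent work on the existence of linearizing embeddings concerns systems with inputs \cite{SHCZ,KatSus}.
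We know of no earlier characterization that covers general noncompact state spaces.

Several of our notions have precedents.
The sets $Z^\pm$ below are built from classical prolongational limit sets \cite{BS}.
Our core is a closed variant of the core of Berger and Wynne \cite{BW}, who iterate cores to prove the Kuiper-Ladis classification of linear flows.
Our multiplicity is a variant of the $k$-times convergence studied by Archbold and an Huef \cite{AH}, with the limit orbits allowed to differ.
The formula for $F_\pm$ in Lemma~\ref{lem:reduction} is adapted from the proof of \cite[Thm~3]{KA}.
Lemma~\ref{lem:selection} is a standard selection argument in the style of Michael \cite{Michael}, and Lemma~\ref{lem:step} uses the Christoffel function from the theory of orthogonal polynomials.

\subsection{Illustration of results}\label{sec:illustration}

Three phenomena appear that are absent from compact spaces and attractor basins.

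First, orbits can pass near a compact invariant set and leave again.
Asymptotic phase must then be two-sided: the phase on the way out has to match the phase on the way in.
For gradient flows of proper functions with finitely many critical points, the only obstruction turns out to be a connecting orbit (Corollary~\ref{co:HG}, Example~\ref{ex:gradient}).

Second, a sequence of orbits can converge to several orbits at once.
We measure this by two invariants, multiplicity and depth.
A flow without bounded half-orbits is linearizable if and only if both are finite (Corollary~\ref{co:wandering}).
Koopman eigenfunctions do not suffice for this result, since even planar examples require arbitrarily large Jordan blocks (Example~\ref{ex:punctures}).
For flows with countably many compact minimal sets, there are no further phenomena (Theorem~\ref{th:nodrift}).

Third, orbits can drift slowly along a continuum of minimal sets.
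In a linear flow such drift is polynomial in time, which leads to an algebraic condition in the general characterization (Theorem~\ref{th:general}).
Example~\ref{ex:drift} is a family of flows, depending on $\alpha>0$, that are linearizable exactly when $\alpha$ is rational.

We state the results in \S\ref{sec:results}, prove them in \S\ref{sec:proofs}, and list what remains open in \S\ref{sec:conclusion}.

\section{Results and examples}\label{sec:results}

A set or sequence in $X$ is \concept{bounded} if it lies in a compact subset of $X$.
A sequence \concept{diverges} if it has no bounded subsequence.
Let $W^+$ (resp.\ $W^-$) be the set of points whose forward (resp.\ backward) half-orbit is bounded, and put
\[
W\coloneqq W^+\cup W^-,\qquad A\coloneqq W^+\cap W^-.
\]
For a closed invariant set $Z\subset X$, let $Z^\pm$ be the closure of the set of $x$ for which there are $x_n\in Z$ and $t_n\to\pm\infty$ with $x_n\to x$ and $(\Phi^{t_n}x_n)$ bounded.
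Thus $W^\pm\subset X^\pm$.
The \concept{core} is
\[
C\coloneqq X^+\cap X^-\supset A.
\]
Set $X^{(0)}\coloneqq X$ and $X^{(m+1)}\coloneqq(X^{(m)})^+\cup(X^{(m)})^-$.
These closed invariant sets decrease, and they all contain $\overline W$.
The flow has \concept{finite depth} if $X^{(m)}=\overline W$ for some $m$.

\subsection{The case without drift}\label{sec:nodrift}

The \concept{multiplicity} of $\Phi$ is the supremum of the integers $r\geq 0$ for which there are $x_n\in X$ and times $t^1_n,\dots,t^r_n$ such that $t^{j+1}_n-t^j_n\to\infty$ and each sequence $(\Phi^{t^j_n}x_n)$ converges to a point outside $A$.

A \concept{two-sided asymptotic phase} is a continuous retraction $P\colon W\to A$ such that, for all $x_n\in X$ and $t_n\in\R$,
\begin{equation}\label{eq:phase}
x_n\to x\in W,\quad\Phi^{t_n}x_n\to y
\quad\Longrightarrow\quad
y\in W,\quad\Phi^{t_n}P(x)\to P(y).
\end{equation}
Constant sequences show that $P$ commutes with the flow.

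As in \cite{KA}, a flow is a \concept{$1$-parameter subgroup} of an action of a torus $T$ if it is induced by a continuous homomorphism $\R\to T$.
The action has \concept{finitely many orbit types} if only finitely many subgroups occur as stabilizers.

\begin{restatable}{Th}{ThmNoDrift}\label{th:nodrift}
Suppose that $\Phi$ has at most countably many compact minimal sets, or that $W$ is dense.
Then $(X,\Phi)$ is linearizable if and only if:
\begin{enumerate}[label=(A\arabic*)]
\item $\Phi$ has finite depth and $\overline W\cap C=A$;
\item $\Phi$ has finite multiplicity;
\item the flow on $A$ is a $1$-parameter subgroup of a $C^0$ torus action with finitely many orbit types; and
\item there is a two-sided asymptotic phase.
\end{enumerate}
For an arbitrary flow, (A1)--(A4) are sufficient and (A1)--(A3) are necessary.
If the multiplicity is $\mu\geq3$, then the matrix $B$ of any linearizing embedding has a Jordan block of size at least $\mu-1$ with eigenvalue in $i\R$.
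\end{restatable}

\begin{Rem}
Theorem~\ref{th:nodrift} contains \cite[Thms~2,~3]{KA}, in both of which $W=X$.
If $X$ is compact, then $A=X$.
If there is a globally asymptotically stable compact invariant set, then it equals both $A$ and $X^-$.
In either case (A1) and (A2) are automatic.
Given (A3), the flow on $A$ is equicontinuous, so every continuous equivariant retraction $X\to A$ satisfies \eqref{eq:phase}.
\end{Rem}

The opposite extreme $W=\varnothing$ is an immediate special case.

\begin{Co}\label{co:wandering}
A flow with no bounded half-orbit is linearizable if and only if it has finite depth and finite multiplicity.
\end{Co}

\begin{Ex}\label{ex:punctures}
Let $\Sigma\subset\R^2$ be closed and discrete, and let $\rho\colon\R^2\to[0,1]$ be smooth with zero set $\Sigma$.
Consider $\dot x=\rho(x,y)$, $\dot y=0$ on $X=\R^2\setminus\Sigma$.
Here $W=\varnothing$, and $X^{(1)}$ is the closure of the union of the punctured horizontal lines.
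The multiplicity is one plus the supremum of the number of punctures on a horizontal line.
\begin{itemize}
\item If $\Sigma$ is finite, then $X^{(2)}=\varnothing$ and the flow is linearizable.
If $\nu\geq2$ punctures lie on one horizontal line, a Jordan block of size at least $\nu$ is needed.
\item If $\Sigma=\Z\times\{0\}$, the depth is finite but the multiplicity is not.
\item If $\Sigma=\{(k,y_k):k\in\N\}$, where $(y_k)$ lists each rational number once, the multiplicity is $2$.
The depth is not finite, because $X^{(1)}=X$.
\end{itemize}
So neither condition in Corollary~\ref{co:wandering} implies the other.
\end{Ex}

\begin{Co}\label{co:poly}
Let $v$ be a polynomial vector field on $\R^2$ without zeros, and let $\rho>0$ be a smooth function such that $\rho v$ is complete.
Then the flow of $\rho v$ is linearizable.
\end{Co}

Following Duistermaat and H\"ormander \cite{DH}, call $\Phi$ \concept{pseudoconvex} if, for each compact $K$, the union of all orbit segments with both endpoints in $K$ is bounded.
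Flows with a globally asymptotically stable equilibrium are pseudoconvex.
The next result therefore extends the Hartman-Grobman type theorem \cite[Cor.~4]{KA} to unstable equilibria.

\begin{Co}\label{co:HG}
Let $\Phi$ be pseudoconvex, with finitely many equilibria and no other compact minimal sets.
Then $(X,\Phi)$ is linearizable if and only if every bounded orbit is an equilibrium.
\end{Co}

\begin{Ex}\label{ex:gradient}
Let $V\colon X\to\R$ be a proper smooth function on a Riemannian manifold, with complete gradient and finitely many critical points, which may be degenerate.
The gradient flow is pseudoconvex because $V$ is monotone along orbits.
It is therefore linearizable if and only if no orbit joins two critical points.
One linearizable instance comes from the standard height function on a pair of pants with three infinite cylindrical ends.
\end{Ex}

\subsection{The general case}\label{sec:general}

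To describe drift, we record how long orbits stay in compact sets.
A \concept{visit} of a sequence $(x_n)$ is a sequence $I$ of intervals
\[
I_n=[c_n-L_n,c_n+L_n]
\]
such that $\bigcup_n\Phi^{I_n}x_n$ is bounded and either $L_n=1$ for all $n$ (a \concept{short} visit) or $L_n\to\infty$ (a \concept{long} visit).
Write $MI_n$ for the dilate $[c_n-ML_n,c_n+ML_n]$.
A possibly empty family of visits $I^1,\dots,I^r$ is \concept{complete} if for each compact $K$ there is $M$ such that
\[
\{t:\Phi^tx_n\in K\}\subset MI^1_n\cup\dots\cup MI^r_n\qquad\text{for all large }n.
\]
For two visits put $\sigma_n(I,J)\coloneqq\diam(I_n\cup J_n)/|I_n|$.

For $N\geq1$, the \concept{slow set} $H_N$ is the closure of the set of limits $\lim\Phi^{t_n}x_n$, where $[-L_n,L_n]$ is a long visit of $(x_n)$ and $t_n=O(L_n^{1+1/N})$.
It is invariant, and
\[
\overline W\subset H_N\subset X^+\cup X^-.
\]
For the first inclusion take $x_n=\Phi^{\pm n}x$ and $L_n=n$.
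For the second, note that $\max_\pm|t_n\pm L_n|\to\infty$.

Finally, for compact $K$ define
\[
\hat K^+\coloneqq X^+\cup\Phi^{(-\infty,0]}K,\qquad
\hat K^-\coloneqq X^-\cup\Phi^{[0,\infty)}K,\qquad
\hat K\coloneqq\hat K^+\cap\hat K^-.
\]
These sets are closed, by the definition of $X^\pm$, and they contain $C$.
An \concept{excursion} is a divergent sequence contained in some $\hat K$.
A typical excursion consists of distant points on orbit segments that start and end in $K$.

\begin{restatable}{Th}{ThmGeneral}\label{th:general}
A flow $(X,\Phi)$ is linearizable if and only if the following hold for some integer $N\geq1$, where $H\coloneqq H_N$.
\begin{enumerate}[label=(B\arabic*)]
\item $X^{(N)}=\overline W$ and $H\cap C=A$.
\item Every sequence in $X\setminus W$ has a subsequence with a complete family of at most $N$ visits, in which any two long visits satisfy $\sigma_n(I,J)=O(\sigma_n(J,I)^N)$.
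\item There are a real diagonal matrix $\Omega$, a continuous map $f\colon H\to\C^\ell$ that is injective on $A$ and satisfies $f\circ\Phi^t=e^{i\Omega t}f$, and a closed $e^{i\Omega t}$-invariant set $\Gamma\subset\C^\ell$ disjoint from $f(A)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each excursion $(z_n)$ in $H$, all limit points of $(f(z_n))$ lie in $\Gamma$.
\item If $[-L_n,L_n]$ is a long visit of $(x_n)$, then there are a subsequence and a polynomial $q\colon\R\to\C^\ell$ of degree at most $N$ such that, along any further subsequence and for any $t_n=O(L_n)$, the vectors
\[
e^{i\Omega t_n}q(t_n/L_n)
\]
converge to $f(y)$ if $\Phi^{t_n}x_n\to y$, and have all their limit points in $\Gamma$ if $(\Phi^{t_n}x_n)$ is an excursion.
\end{enumerate}
\end{enumerate}
\end{restatable}

\begin{Rem}
Conditions (B1) and (B2) refer to the flow alone.
Condition (B3) replaces (A3) and (A4): the map $f$ is a phase, $\Gamma$ is the set of phases ``at infinity'', and (b) says that phase drifts polynomially.
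This condition does involve an auxiliary map, but only on the slow set, and it is vacuous if $A=\varnothing$.
The next example shows that the algebraic constraint it expresses really occurs.
\end{Rem}

\begin{Ex}\label{ex:drift}
In the linear system $\dot u=v$, $\dot v=0$, $\dot a=-a$, $\dot b=b$ on $\R^4$, let $X_*$ be the closure of the union of the orbits
\[
t\mapsto(t/n,\,1/n,\,e^{-t},\,e^{t-n}),\qquad n\geq1.
\]
Taking the closure adds a segment $0\leq u\leq1$ of equilibria, one ray entering $u=0$, and one ray leaving $u=1$.
The flow on $X_*$ is linearizable but violates (A4).

For $\alpha>0$, form $X_\alpha$ from two copies of $X_*$ by gluing each equilibrium $u$ of the second copy to the equilibrium $u^\alpha$ of the first.
Then $X_\alpha^\pm=W^\pm$, $H_N=W=\{v=0\}$, and there are no excursions.
Conditions (B1) and (B2) hold, the latter with a single visit.
Applied to the time intervals $[0,n]$ in each copy, (B3)(b) forces both $f(u)$ and $f(u^\alpha)$ to be polynomials in $u\in[0,1]$.
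Since $f$ is nonconstant, the orders of vanishing of $f(u)-f(0)$ and $f(u^\alpha)-f(0)$ at $0$ show that $\alpha$ is rational.
Conversely, if $\alpha=k/m$ with $k,m\geq1$, then (B3) holds with $\Omega=0$, $\Gamma=\varnothing$, and $f$ equal to $u^m$ on the first copy and $u^k$ on the second.
So $X_\alpha$ is linearizable if and only if $\alpha\in\mathbb Q$.
\end{Ex}

\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{th:general} and then deduce the other results.
The two theorems rely on the following published facts.

\begin{itemize}
\item \emph{Parallelization} (\cite{DA}, \cite[Ch.~IV]{BS}).
Let $\Phi$ be a flow on a locally compact separable metric space $U$, and suppose that $(x_n)$ and $(\Phi^{t_n}x_n)$ never both converge when $|t_n|\to\infty$.
Then there is a closed set $S\subset U$ such that $(s,t)\mapsto\Phi^ts$ is a homeomorphism $S\times\R\to U$.
\item \emph{Mostow's theorem} \cite[Thm~6.1]{Mostow}.
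A finite-dimensional separable metrizable space, on which a compact Lie group acts continuously with finitely many orbit types, embeds equivariantly in a finite-dimensional unitary representation.
\end{itemize}

We also use the equivalence of norms on polynomials of degree at most $d$.
If such polynomials $p_n$ are uniformly bounded on $I_n=[c_n-L_n,c_n+L_n]$, then the rescaled polynomials $s\mapsto p_n(c_n+L_ns)$ have bounded coefficients and converge along a subsequence.
In particular, uniformly in $t$,
\begin{equation}\label{eq:markov}
|p_n'(t)|=O\bigl(L_n^{-1}(1+|t-c_n|/L_n)^{d-1}\bigr).
\end{equation}
Likewise, boundedness or uniform convergence to $0$ on $I_n$ implies the same on each fixed dilate $MI_n$.

Two visits are \concept{separated} if $\sigma_n(I,J)\to\infty$ and $\sigma_n(J,I)\to\infty$.
Equivalently, the distance between their centers, divided by the sum of their lengths, tends to infinity.

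\ThmGeneral*

\subsection{Necessity}\label{sec:necessity}

Let $F$ be a linearizing embedding.
Put $B$ in complex Jordan form and write $F=(F_-,F_0,F_+)$ according to the sign of the real parts of the eigenvalues.
The middle block of $B$ is $i\Omega+D$, where $\Omega$ is real diagonal and $D$ is nilpotent and commutes with $\Omega$.
Let $d\geq0$ be minimal with $D^{d+1}=0$.
The polynomials $p_x(t)\coloneqq e^{Dt}F_0(x)$ have degree at most $d$, and
\[
F_0(\Phi^tx)=e^{i\Omega t}p_x(t),\qquad DF_0(\Phi^tx)=e^{i\Omega t}p_x'(t).
\]
Let $T$ be the closure of $\{e^{i\Omega t}:t\in\R\}$, which is a torus.
Since $F(X)$ is locally compact, the invariant set $\Delta\coloneqq\overline{F(X)}\setminus F(X)$ is closed.

Call a visit of $(x_n)$ \concept{active} if $s\mapsto p_{x_n}(c_n+L_ns)$ converges to a nonconstant polynomial.
If $\Phi^{c_n}x_n\to y$ and $DF_0(y)\neq0$, then the short visit centered at $c_n$ is active along a subsequence.

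\begin{Lem}\label{lem:linear}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $F_\pm=0$ on $X^\pm$, and $F_\pm(z_n)\to0$ along every excursion.
\item $A=\{F_-=0,\ F_+=0,\ DF_0=0\}$, the set $F_0(A)$ is $T$-invariant, and $W^\pm=\{F_\pm=0\}\cap F_0^{-1}(F_0(A))$.
In particular, $A=C\cap\{DF_0=0\}$.
\item If $I$ is active and $J$ is any visit of the same sequence, then $\sigma_n(I,J)=O(\sigma_n(J,I)^d)$.
\item A sequence has at most $d$ pairwise separated active visits.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $t_n\to\pm\infty$ and $(\Phi^{t_n}z_n)$ is bounded, then $F_\pm(z_n)\to0$.
This gives the first claim.
It also gives the second, because the times needed by a divergent sequence to reach a compact set tend to infinity in absolute value.

(b) If $Dv=0$, then $\{0\}\times Tv\times\{0\}$ is a minimal set of the linear flow.
If this torus meets $F(X)$, it lies in $\overline{F(X)}$ and misses $\Delta$, so it lies in $F(X)$.
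The linear forward orbit of $(v_-,v,v_+)$ is bounded exactly when $v_+=0$ and $Dv=0$, and its limit set is then this torus.
Hence $x\in W^+$ if and only if $F_+(x)=0$, $DF_0(x)=0$, and $(0,F_0(x),0)\in F(X)$.
This statement and its time reversal give (b).

(c) Since $I$ is active, $|I_n|^{-1}=O(\max_{I_n}|p'_{x_n}|)$.
By \eqref{eq:markov} for $J$, this maximum is $O(|J_n|^{-1}\sigma_n(J,I)^{d-1})$.
Multiply by $\diam(I_n\cup J_n)$.

(d) Let $q^1,\dots,q^r$ be the limit polynomials, with $r\geq1$.
Choose $\lambda$ and then $M$ such that $|q^j(0)|^2<\lambda<|q^j(\pm M)|^2$ for all $j$.
For large $n$, the nonzero polynomial $|p_{x_n}|^2-\lambda$ has two zeros in each of the disjoint intervals $MI^j_n$.
Its degree is at most $2d$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:general}]
Take $N\coloneqq d+2$.

\emph{Condition (B1).}
If $[-L_n,L_n]$ is a long visit and $t_n=O(L_n^{1+1/N})$, then \eqref{eq:markov} gives $p'_{x_n}(t_n)=O(L_n^{-1+d/N})\to0$.
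So $DF_0=0$ on $H$, and $H\cap C=A$ by Lemma~\ref{lem:linear}(b).

Suppose that $D^{r+1}F_0=0$ on a closed invariant set $Z$, where $r\geq1$.
Let $x_n\in Z$, $x_n\to x$, and $|t_n|\to\infty$, with $(\Phi^{t_n}x_n)$ bounded.
Then
\[
D^{r-1}p_{x_n}(t)=D^{r-1}F_0(x_n)+tD^rF_0(x_n)
\]
is bounded at $t=0$ and at $t=t_n$, so $D^rF_0(x)=0$.
Thus $D^rF_0=0$ on $Z^+\cup Z^-$.
By induction, $DF_0=0$ on $Z\coloneqq X^{(d+1)}$, and so $Z\cap C=A$.

Now let $x_n\in Z$, $x_n\to x$, $t_n\to+\infty$, and $\Phi^{t_n}x_n\to y$.
We may assume that all $x_n$ lie in $X^-$ or that all lie in $X^+$.
In the first case $x\in Z\cap C=A$.
In the second, $y\in Z\cap C=A$ and $F_0(x)=\lim e^{-i\Omega t_n}F_0(y)\in F_0(A)$, so $x\in W^+$.
Hence $Z^+\subset\overline W$.
Symmetrically $Z^-\subset\overline W$, so $X^{(N)}=\overline W$.

\emph{Condition (B2).}
Let $x_n\in X\setminus W$.
Pass to a subsequence with a family $I^1,\dots,I^r$ of pairwise separated active visits, where $r\leq d$ is maximal among all subsequences.
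Say that times $t_n$, defined along a subsequence, are \emph{missed} by a family if $\Phi^{t_n}x_n$ converges and $|t_n-c^j_n|/L^j_n\to\infty$ for every $j$.
A family that misses nothing is complete.

Suppose that $(t_n)$ is missed and $\Phi^{t_n}x_n\to y$.
No active visit $J$ of a further subsequence contains $t_n$.
Otherwise $\sigma_n(I^j,J)\to\infty$, so $\sigma_n(J,I^j)\to\infty$ by Lemma~\ref{lem:linear}(c), contrary to maximality.
In particular $DF_0(y)=0$.

Assume first that $y\in A$ for some missed sequence.
Let $K$ be a compact neighborhood of the orbit closure of $y$.
Let $J_n$ be the component of $\{t:\Phi^tx_n\in K\}$ containing $t_n$.
It is a compact interval because $x_n\notin W$, and $J$ is a long visit.
Pass to a subsequence along which the rescaled polynomials converge, necessarily to a constant, and the entrance and exit points converge to
\[
y_{\mathrm{in}}\in\partial K\cap W^+,\qquad y_{\mathrm{out}}\in\partial K\cap W^-.
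\]
Then $F_0(y_{\mathrm{in}})$ and $F_0(y_{\mathrm{out}})$ lie in $TF_0(y)$.
Neither point lies in the orbit closure of $y$, so neither lies in $A$.
By (B1), $y_{\mathrm{in}}\notin X^-$ and $y_{\mathrm{out}}\notin X^+$.
Consequently, for large $n$, the times spent in any given compact set lie within a bounded distance of $J_n$.
The single visit $J$ is thus a complete family.

Otherwise every missed sequence has its limit outside $A$, hence outside $C$ by Lemma~\ref{lem:linear}(b).
As long as some $(t_n)$ is missed, pass to its subsequence and add the short visit centered at $t_n$ to the family.
This can happen at most twice, since the middle one of three such sequences would have its limit in $C$.
We obtain a complete family of at most $d+2$ visits.
Its long visits are active, so Lemma~\ref{lem:linear}(c) gives the required estimate.

\emph{Condition (B3).}
Let $f\coloneqq F_0|_H$ and $\Gamma\coloneqq\{v\in\ker D:(0,v,0)\in\Delta\}$.
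Then $f$ is equivariant and injective on $A$, and $\Gamma$ is closed, invariant, and disjoint from $f(A)$.
Let $(z_n)$ be an excursion and let $v$ be a limit point of $(F_0(z_n))$.
Since $F$ is an embedding, Lemma~\ref{lem:linear}(a) gives $(0,v,0)\in\Delta$.
This proves (a).
For (b), let $q$ be a subsequential limit of $s\mapsto p_{x_n}(L_ns)$.
Then $Dq=0$ by \eqref{eq:markov}, and
\[
F_0(\Phi^{t_n}x_n)-e^{i\Omega t_n}q(t_n/L_n)\to0\qquad\text{whenever }t_n=O(L_n).
\]
Both assertions of (b) follow.
\end{proof}

\subsection{Reduction to the core}\label{sec:reduction}

An \concept{exhaustion} of a space is a sequence of compact sets covering it, each contained in the interior of the next.
Fix an exhaustion $(K_k)_{k\geq1}$ of $X$ and an embedding $\iota$ of $X$ into a Euclidean ball.
The two lemmas in this subsection hold for every flow.

\begin{Lem}\label{lem:eigen}
Let $R\subset X\setminus C$ be closed in $X$, and suppose that $R\cap\hat K_k$ is compact for every $k$.
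Then there are continuous functions $\psi_\pm\colon X\to[0,\infty)$ with
\[
\psi_\pm\circ\Phi^t=e^{\pm t}\psi_\pm,\qquad\psi_\pm|_C=0,\qquad(\psi_++\psi_-)|_R\geq1.
\]
\end{Lem}

\begin{proof}
Choose $m_k\geq k$ with $R\cap\hat K_k\subset\interior K_{m_k}$.
The sets
\[
U^\pm\coloneqq X\setminus\Bigl(X^\pm\cup\bigcup_k(\hat K^\pm_k\setminus\interior K_{m_k})\Bigr)
\]
are open, since the unions are locally finite.
A point outside $U^+\cup U^-$ lies in $C$ or in some $\hat K_k\setminus\interior K_{m_k}$; to see this, use the larger of the two indices if two occur.
Hence $R\subset U^+\cup U^-$.
Choose continuous $u_\pm\colon X\to[0,1]$ with $\supp u_\pm\subset U^\pm$ and $u_++u_-=1$ on $R$, and put
\[
\psi_\pm(z)\coloneqq\sup_{t\in\R}e^{\mp t}u_\pm(\Phi^tz).
\]
Only finiteness and continuity need proof, and by symmetry we consider $\psi_+$.
If $z\in K_k$, $t\leq0$, and $u_+(\Phi^tz)\neq0$, then $\Phi^tz$ lies in $K_{m_k}\cap\supp u_+$.
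This compact set is disjoint from $X^+$, so such $t$ are bounded below uniformly in $z\in K_k$.
For large positive $t$, the terms are at most $e^{-t}$.
So on $K_k$, $\psi_+$ is a uniform limit of suprema over compact time intervals, and these are continuous.
\end{proof}

Let $Z$ be closed and invariant.
For $\omega\in\R$, let $\mathcal P_\omega(Z)$ consist of the continuous $\phi\colon Z\to\C$ for which the functions $t\mapsto e^{-i\omega t}\phi(\Phi^tz)$, $z\in Z$, are polynomials of uniformly bounded degree.
For a continuous $G\colon X\to\C^n$, let $\Lambda(G,Z)$ be the closure of the set of limit points of the sequences $(G(z_n))$, where $(z_n)$ is an excursion in $Z$.
Then
\begin{equation}\label{eq:compact}
Z\cap\hat K_k\cap G^{-1}(Q)\text{ is compact for every compact }Q\subset\C^n\setminus\Lambda(G,Z).
\end{equation}
Call $G$ \concept{faithful on $Z$} if it is injective on $C\cap Z$ and $G(C\cap Z)\cap\Lambda(G,Z)=\varnothing$.

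\begin{Lem}\label{lem:reduction}
If $G$ is faithful on $X$ and each component of $G$ lies in some $\mathcal P_\omega(X)$, then $(X,\Phi)$ is linearizable.
\end{Lem}

\begin{proof}
Let $(Q_j)$ exhaust $\C^n\setminus\Lambda(G,X)$.
By \eqref{eq:compact}, $C\cap G^{-1}(Q_j)$ is compact.
Remove a bounded open neighborhood of this set from $G^{-1}(Q_j)$, and call the result $R_j$.
Lemma~\ref{lem:eigen} applies to each $R_j$ and to each member of an exhaustion of $X\setminus C$.
Sum the resulting functions, with positive coefficients small enough for locally uniform convergence.
This gives continuous $\psi_\pm\geq0$ with $\psi_\pm\circ\Phi^t=e^{\pm t}\psi_\pm$, such that $\psi_++\psi_-$ vanishes exactly on $C$ and is bounded away from $0$ on each $R_j$.

Define
\[
F_\pm(z)\coloneqq\psi_\pm(z)\cdot\bigl(1,\ \iota(\Phi^{\mp\log\psi_\pm(z)}z)\bigr)
\]
where $\psi_\pm(z)>0$, and $F_\pm(z)\coloneqq0$ elsewhere.
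These maps are continuous and satisfy $F_\pm\circ\Phi^t=e^{\pm t}F_\pm$.
Where $\psi_\pm(z)>0$, the point $z$ is a continuous function of $F_\pm(z)$.
Hence $F\coloneqq(F_-,G,F_+)$ is injective, and $F(z_n)\to F(y)$ implies $z_n\to y$ if $y\notin C$.

Suppose that $F(z_n)\to F(y)$ with $y\in C$.
Then $G(y)\in\interior Q_j$ for some $j$, and $\psi_\pm(z_n)\to0$.
So $z_n$ eventually lies in the bounded set $G^{-1}(Q_j)\setminus R_j$, and $z_n\to y$ by injectivity.
Thus $F$ is an embedding.

If $\phi\in\mathcal P_\omega(X)$, then $\phi\circ\Phi^t=e^{i\omega t}\sum_{a\leq d}t^a\phi_a$ for some $d$ and some functions $\phi_a$.
So the time translates of the components of $F$ span a finite-dimensional invariant space of continuous functions.
The flow acts on this space by a continuous one-parameter group of linear maps.
A basis therefore defines a linearizing map.
That map is an embedding because $F$ factors through it linearly.
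\end{proof}

\subsection{Sufficiency}\label{sec:sufficiency}

We construct the map $G$ of Lemma~\ref{lem:reduction} by extending functions from $H$ to $X$ in $N$ steps.
At each step we solve an interpolation problem along sequences of orbits (Lemma~\ref{lem:bump}) and then choose the solutions continuously (Lemma~\ref{lem:selection}).

\begin{Lem}\label{lem:bump}
Let $r,\alpha,d\geq1$ be integers.
Let $I^j_n=[c^j_n-L^j_n,c^j_n+L^j_n]$, for $1\leq j\leq r$, and $\lambda_n>0$ satisfy
\[
\rho^j_n\coloneqq|c^j_n|/L^j_n\to\infty,\qquad1\leq|c^j_n|/\lambda_n=O\bigl((\rho^j_n)^\alpha\bigr).
\]
Then there are real polynomials $b_n$, of degree bounded in terms of $r,\alpha,d$ alone, such that $b_n(t_n)\to1$ whenever $t_n=o(\min_j|c^j_n|)$, and
\[
(|c^j_n|/\lambda_n)^d\max_{I^j_n}|b_n|\to0\qquad\text{for every }j.
\]
\end{Lem}

\begin{proof}
For each $n$, relabel so that $|c^1_n|\leq\dots\leq|c^r_n|$.
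This preserves the hypotheses.
Put
\[
m_j\coloneqq1+\alpha(d+m_1+\dots+m_{j-1}),\qquad b_n(t)\coloneqq\prod_{l=1}^r(1-t/c^l_n)^{m_l}.
\]
The first claim is clear.
For $t\in I^j_n$ and large $n$, the number $|1-t/c^l_n|$ is at most $3|c^j_n|/\lambda_n$ if $l<j$, at most $1/\rho^j_n$ if $l=j$, and at most $3$ if $l>j$.
So the quantity in the second claim is $O(1/\rho^j_n)$.
\end{proof}

\begin{Lem}\label{lem:selection}
Let $S$ be a locally compact separable metric space, and let $V$ be a nonempty convex subset of a finite-dimensional vector space.
For $s\in S$, let $V\supset V_1(s)\supset V_2(s)\supset\cdots$ be convex sets.
Assume for each $k$ that:
\begin{enumerate}[label=(\roman*)]
\item $\{s:p\in V_k(s)\}$ is open for every $p\in V$; and
\item $V_k(s)\neq\varnothing$ for all $s$ outside some compact set.
\end{enumerate}
Then there is a continuous map $S\to V$, $s\mapsto p_s$, such that for each $k$ we have $p_s\in V_k(s)$ for all $s$ outside some compact set.
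\end{Lem}

\begin{proof}
Choose an exhaustion $(S_k)$ with $V_k(s)\neq\varnothing$ for $s\notin S_k$.
Put $S_0\coloneqq\varnothing$ and $V_0(s)\coloneqq V$.
For $s\in S_{k+1}\setminus S_k$, choose $p^s\in V_k(s)$ and an open neighborhood $U_s\subset S_{k+2}$ of $s$ on which $p^s\in V_k(\cdot)$.
Combine the $p^s$ using a locally finite partition of unity subordinate to $(U_s)$.
If $s'\notin S_{k+1}$ and $s'\in U_s$, then $s\notin S_k$, so $p^s\in V_k(s')$.
Convexity gives $p_{s'}\in V_k(s')$.
\end{proof}

Assume (B1)--(B3) for the rest of this subsection.

\begin{Lem}\label{lem:visits}
Every sequence in $X\setminus H$ has a subsequence $(x_n)$ with a complete family of at most $N$ pairwise separated visits $I^j$, whose centers occur in a fixed order and satisfy $\Phi^{c^j_n}x_n\to y^j$, such that the following hold.
Call $I^j$ \concept{exceptional} if it is short and $y^j\in H$.
\begin{enumerate}[label=(\alph*)]
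\item If $I^j$ is not exceptional and $l\neq j$, then $\delta_n\coloneqq|c^j_n-c^l_n|$ satisfies
\[
\delta_n/L^j_n=O\bigl((\delta_n/L^l_n)^{N+1}\bigr).
\]
\item If $I^j$ is exceptional, then it is the first or the last visit, and $f(y^j)\in\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with the family given by (B2).
If $\sigma_n(I^j,I^l)$ is bounded along a subsequence for some $l\neq j$, pass to that subsequence and discard $I^l$.
This preserves completeness.
After finitely many steps the visits are separated.
A further subsequence fixes the order and gives the limits $y^j$.

(a) The estimate is trivial if $I^l$ is short, and it follows from (B2) if both visits are long.
In the remaining case $I^l$ is long, $I^j$ is short, and $y^j\notin H$.
The definition of $H$ then gives $\delta_n\geq(L^l_n)^{1+1/N}$ for large $n$, which is equivalent to $\delta_n\leq(\delta_n/L^l_n)^{N+1}$.

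(b) Let $K$ be compact, and apply completeness to a compact neighborhood of $K$.
Since $I^j$ is short and separated from the other visits, $\{t:\Phi^ty^j\in K\}$ is bounded.
So the orbit of $y^j$ diverges in both directions.
In particular $y^j\notin A$, so $y^j\notin C$ by (B1), and $I^j$ cannot lie between two other visits.
Since $y^j\in H$, we have $y^j\in X^\pm$ for one choice of sign.
Then $(\Phi^{\pm n}y^j)$ is an excursion in $H$.
As $f(y^j)$ is a limit point of $(e^{\pm i\Omega n}f(y^j))$, it lies in $\Gamma$ by (B3)(a).
\end{proof}

Put $X_m\coloneqq X^{(m)}\cup H$, so that $X_0=X$ and $X_N=H$.
Fix $m<N$ and write $Z\coloneqq X_m$ and $Y\coloneqq X_{m+1}$.
Since $H$ is closed, the definition of $X^{(m+1)}$ gives, for $z_n\in Z$,
\begin{equation}\label{eq:layer}
z_n\to z\in Z\setminus Y,\quad|t_n|\to\infty\quad\Longrightarrow\quad(\Phi^{t_n}z_n)\text{ diverges in }X.
\end{equation}
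By parallelization there is $S\subset Z\setminus Y$ such that $(s,t)\mapsto\Phi^ts$ is a homeomorphism $S\times\R\to Z\setminus Y$.
Denote its inverse by $(\pi,\tau)$.
Two consequences of \eqref{eq:layer} will be used.
\begin{enumerate}[label=(L\arabic*)]
\item If $(s_n)$ converges in $S$ and $\Phi^{t_n}s_n\in K_k$, then $(t_n)$ is bounded.
So for continuous $u$, the condition ``$u(s,t)<1/k$ whenever $\Phi^ts\in K_k$'' is open in $s$.
\item If $z_n\in Z\setminus Y$ and $z_n\to y$, then $y\in Y$ if and only if $(\pi(z_n))$ diverges in $S$.
\end{enumerate}

A function on $X_m$ is \concept{null} if it lies in $\mathcal P_0(X_m)$ and vanishes on $H$.
It is \concept{admissible} if it is null, or if it extends a component of $f$ and lies in $\mathcal P_\omega(X_m)$ for the corresponding diagonal entry $\omega$ of $\Omega$.

\begin{Lem}\label{lem:extension}
Every admissible $\phi\in\mathcal P_\omega(Y)$ extends to a function in $\mathcal P_\omega(Z)$.
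By iteration, admissible functions on any $X_m$ extend to admissible functions on $X$, and null functions extend to null functions.
\end{Lem}

\begin{proof}
Let $d\geq N$ bound the degrees of the polynomials associated with $\phi$.
Let $\tilde\phi$ be any continuous extension of $\phi$ to $Z$.
Let $V$ be the space of complex polynomials of degree at most $d'$, where $d'$ is determined below by $N$ and $d$.
Define
\[
V_k(s)\coloneqq\bigl\{p\in V:|p(t)-e^{-i\omega t}\tilde\phi(\Phi^ts)|<1/k\text{ whenever }\Phi^ts\in K_k\bigr\}.
\]
Suppose that Lemma~\ref{lem:selection} applies, and extend $\phi$ by $\phi(\Phi^ts)\coloneqq e^{i\omega t}p_s(t)$.
If $z_n\in Z\setminus Y$ converges to a point of $Y$, then (L2) gives $\phi(z_n)-\tilde\phi(z_n)\to0$.
So the extension is continuous and lies in $\mathcal P_\omega(Z)$.

Hypothesis (i) of Lemma~\ref{lem:selection} holds by (L1).
If (ii) fails for some $k$, there is a sequence $(s_n)$ diverging in $S$ with $V_k(s_n)=\varnothing$.
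Apply Lemma~\ref{lem:visits} to it.
By (L2), each $y^j$ lies in $Y$.
We may assume that each sequence $(e^{-i\omega c^j_n})$ converges.

After passing to a subsequence, there are polynomials $q^j$ of degree at most $d$ such that, for every $M$,
\begin{equation}\label{eq:local}
e^{-i\omega t}\tilde\phi(\Phi^ts_n)-q^j\Bigl(\frac{t-c^j_n}{L^j_n}\Bigr)\to0
\quad\text{uniformly on }\{t\in MI^j_n:\Phi^ts_n\in K_k\}.
\end{equation}
For a short visit, $q^j$ is a constant multiple of $t\mapsto e^{-i\omega t}\phi(\Phi^ty^j)$, so it is constant if the visit is exceptional.
For a long visit, the points in \eqref{eq:local} accumulate only in $H$.
If $\phi$ is null we take $q^j=0$, and otherwise we apply (B3)(b) to $(\Phi^{c^j_n}s_n)$.

We claim that for each $j$ there are polynomials $b^j_n$, of degree bounded in terms of $N$ and $d$, such that, uniformly,
\begin{equation}\label{eq:cutoff}
b^j_n\to1\text{ on }I^j_n,\qquad
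b^j_n(t)\,q^j\Bigl(\frac{t-c^j_n}{L^j_n}\Bigr)\to0\text{ on }I^l_n\text{ for }l\neq j.
\end{equation}
If there is no other visit, take $b^j_n=1$.
Otherwise translate time so that $c^j_n=0$, and apply Lemma~\ref{lem:bump} to the other visits with $\alpha=N+1$ and the following $\lambda_n$.

If $I^j$ is not exceptional, take $\lambda_n=L^j_n$.
The hypothesis of Lemma~\ref{lem:bump} holds by Lemma~\ref{lem:visits}(a).
Since $q^j(t/L^j_n)=O((|c^l_n|/\lambda_n)^d)$ on $I^l_n$, we obtain \eqref{eq:cutoff}.

If $I^j$ is exceptional, it is first or last.
Let $I^a$ be the adjacent visit and take $\lambda_n=|c^a_n|$.
The hypothesis is trivial for $I^a$.
If $I^l$ is a third visit, then $I^a$ lies between $I^j$ and $I^l$, so $I^a$ is not exceptional.
With $\delta_n=|c^l_n-c^a_n|\leq|c^l_n|$, Lemma~\ref{lem:visits}(a) gives, for large $n$,
\[
|c^l_n|/\lambda_n\leq1+\delta_n/L^a_n=O\bigl((|c^l_n|/L^l_n)^{N+1}\bigr).
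\]
So Lemma~\ref{lem:bump} applies, and \eqref{eq:cutoff} follows because $q^j$ is constant.

The polynomial $\sum_jb^j_n(t)\,q^j((t-c^j_n)/L^j_n)$ has degree at most some $d'$ depending only on $N$ and $d$.
The limits \eqref{eq:cutoff} persist on fixed dilates of the visits.
By \eqref{eq:local} and completeness, this polynomial lies in $V_k(s_n)$ for large $n$, a contradiction.
\end{proof}

Use Lemma~\ref{lem:extension} to extend $f$ to a map $G_0\colon X\to\C^\ell$ with admissible components.
Call a map $G=(G_0,G_1)$ on $X$ \concept{adapted} to $X_m$ if the components of $G_1$ are null, $G_1$ has no zero in $X_m\setminus H$, and $G$ is faithful on $X_m$.

\begin{Lem}\label{lem:step}
If some map is adapted to $Y$, then some map is adapted to $Z$.
\end{Lem}

\begin{proof}
Let $G=(G_0,G_1)$ be adapted to $Y$.
Let $d\geq N+1$ bound the degrees of the polynomials
\[
\gamma_z(t)\coloneqq\bigl(e^{-i\Omega t}G_0(\Phi^tz),\ G_1(\Phi^tz)\bigr).
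\]

\emph{Step 1: coordinates on $Z\setminus Y$.}
Apply Lemma~\ref{lem:selection} with $V=(0,\infty)$ and
\[
V_k(s)=\{\epsilon\in(0,1/k):\epsilon|t|<1/k\text{ whenever }\Phi^ts\in K_k\}.
\]
Both hypotheses follow from (L1).
We obtain a continuous function $\epsilon\colon S\to(0,\infty)$ that tends to $0$ at infinity.
Define
\[
E(z)\coloneqq\epsilon(\pi(z))\cdot\bigl(1,\tau(z),\iota(\pi(z))\bigr)\quad\text{on }Z\setminus Y,\qquad E\coloneqq0\quad\text{on }Y.
\]
By (L2), $E$ is continuous on $Z$, so its components are null.
On $Z\setminus Y$ it is injective and nowhere zero.

\emph{Step 2: a function that detects excursions.}
Put $\Lambda\coloneqq\Lambda(G,Y)\cup(\Gamma\times\{0\})$.
This closed set is disjoint from $G(C\cap Y)$, because $G$ is adapted to $Y$, $H\cap C=A$, and $f(A)\cap\Gamma=\varnothing$.
Let $(Q_k)$ exhaust the complement of $\Lambda$.
By \eqref{eq:compact} there are integers $m_j$ such that the closed sets
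\[
R_k\coloneqq\bigcup_{j\leq k}\Bigl(\bigl(Z\cap\hat K_j\cap G^{-1}(Q_j)\bigr)\setminus\interior K_{m_j}\Bigr)
\]
are disjoint from $Y$.
Let $d''\geq1$ bound the degrees in Lemma~\ref{lem:bump} for $r\leq N$ and $\alpha=d$.
Let $V$ be the convex set of real polynomials of degree at most $2d''$ that tend to $+\infty$ as $t\to\pm\infty$.
Let $V_k(s)$ consist of those $p\in V$ satisfying
\[
|p(t)|<1/k\ \text{ whenever }\Phi^ts\in K_k,\qquad p(t)>1\ \text{ whenever }\Phi^ts\in R_k.
\]
Hypothesis (i) of Lemma~\ref{lem:selection} holds by (L1), because $\{p\leq1\}$ is compact and $R_k$ is closed.
We verify (ii) in Step~3.
The lemma then gives $s\mapsto p_s$.
Define $g(\Phi^ts)\coloneqq p_s(t)$ on $Z\setminus Y$ and $g\coloneqq0$ on $Y$.
By (L2), $g$ is continuous and hence null.
Moreover, for every $k$,
\begin{equation}\label{eq:barrier}
\pi\bigl(R_k\cap\{g\leq1\}\bigr)\text{ lies in a compact subset of }S.
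\end{equation}

\emph{Step 3: verification of (ii).}
Suppose that $(s_n)$ diverges in $S$ and $V_k(s_n)=\varnothing$.
Apply Lemma~\ref{lem:visits}.
If the family of visits is empty, then $2+t^2\in V_k(s_n)$ for large $n$, so assume that it is nonempty.

\emph{Claim.}
If $z_n\coloneqq\Phi^{t_n}s_n\in R_k$ along a subsequence, then along a further subsequence there are real polynomials $b_n$ of degree at most $d''$ such that $b_n(t_n)\to1$ and $b_n\to0$ uniformly on every $I^j_n$.

To prove this, translate time so that the $I^j$ are visits of $(z_n)$ and $t_n$ becomes $0$.
By (L2), any limit point of $(z_n)$ would lie in $Y\cap R_k=\varnothing$.
So $(z_n)$ is an excursion.
Since $G(z_n)\in Q_k$,
\begin{equation}\label{eq:away}
(G(z_n))\text{ has no limit point in }\Gamma\times\{0\}.
\end{equation}

We first show that $|c^j_n|/L^j_n\to\infty$ for each $j$.
Otherwise $c^j_n=O(L^j_n)$ along a subsequence, and $I^j$ is long because $(z_n)$ diverges.
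Apply (B3)(b) to $x_n\coloneqq\Phi^{c^j_n}z_n$, obtaining $q$.
The points $\Phi^tx_n$ with $|t|\leq L^j_n$ form a bounded set and, as $n\to\infty$, accumulate only in $H$, where $G=(f,0)$.
Hence the polynomials $\gamma_{x_n}(t)-(q(t/L^j_n),0)$ tend to $0$ uniformly for $|t|\leq L^j_n$.
They therefore also tend to $0$ at $t=-c^j_n$.
The assertion about excursions in (B3)(b) now contradicts \eqref{eq:away}.

Pass to a subsequence along which $\lambda_n\coloneqq\min_j|c^j_n|$ equals $|c^a_n|$ for a fixed $a$.
By Lemma~\ref{lem:bump}, it suffices to show that $|c^j_n|/\lambda_n=O((|c^j_n|/L^j_n)^d)$ for each $j$.
If this fails for some $j$, then along a subsequence
\[
\theta_n\coloneqq\frac{\lambda_n}{|c^j_n|}\Bigl(\frac{|c^j_n|}{L^j_n}\Bigr)^d\to0.
\]
Then $\lambda_n=o(|c^j_n|)$, so $j\neq a$ and $|c^j_n-c^a_n|\sim|c^j_n|$.
Also $L^a_n\leq\lambda_n$ for large $n$, and $d\geq N+1$.
So $I^a$ violates the estimate of Lemma~\ref{lem:visits}(a), and it must be exceptional.
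By Lemma~\ref{lem:visits}(b) and the invariance of $\Gamma$, the bounded sequence $(\gamma_{z_n}(c^a_n))$ has its limit points in $\Gamma\times\{0\}$.
On the other hand, $\gamma_{z_n}$ is uniformly bounded on $I^j_n$, so \eqref{eq:markov} gives
\[
|G(z_n)-\gamma_{z_n}(c^a_n)|=|\gamma_{z_n}(0)-\gamma_{z_n}(c^a_n)|=O(\theta_n)\to0.
\]
This contradicts \eqref{eq:away} and proves the claim.

Return to the original time coordinate.
Let $\mu_n$ be the sum of the normalized Lebesgue measures on the intervals $I^j_n$.
Let $h_n\in V$ be the sum of the squares of an $L^2(\mu_n)$-orthonormal basis of the real polynomials of degree at most $d''$.
Since $h_n\geq0$ and $\int h_n\,d\mu_n=d''+1$, the $h_n$ are uniformly bounded on fixed dilates of the visits.
The Cauchy-Schwarz inequality gives
\[
b(t)^2\leq h_n(t)\int b^2\,d\mu_n\qquad\text{whenever }\deg b\leq d''.
\]
By the claim, $\eta_n\coloneqq\inf\{h_n(t):\Phi^ts_n\in R_k\}$ therefore tends to $\infty$, where $\inf\varnothing=\infty$.
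Completeness now gives $2h_n/\min(\eta_n,n)\in V_k(s_n)$ for large $n$, a contradiction.

\emph{Step 4: faithfulness.}
Extend the components of $E$ and $g$ to null functions on $X$ by Lemma~\ref{lem:extension}, and put $\tilde G\coloneqq(G,E,g)$.
Then $(G_1,E)$ has no zero in $Z\setminus H$, and $\tilde G$ is injective on $C\cap Z$.
For each $y\in C\cap Z$, it remains to find an open neighborhood of $\tilde G(y)$ whose preimage contains no excursion in $Z$.

If $y\notin Y$, take a neighborhood on which $E$ is bounded and its first component is bounded away from $0$.
Its preimage in $Z$ is bounded, since $\epsilon$ tends to $0$ at infinity.

If $y\in Y$, choose $j$ with $G(y)\in\interior Q_j$.
Take the neighborhood given by $G\in\interior Q_j$, $|E|<1$, and $|g|<1$.
An excursion $(z_n)$ in $Z$ satisfying these conditions eventually lies in some $R_k$.
By \eqref{eq:barrier}, $(\pi(z_n))$ then stays in a compact subset of $S$.
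So $\epsilon(\pi(z_n))$ is bounded away from $0$, and $|E|<1$ bounds $\tau(z_n)$.
Hence $(z_n)$ is bounded, which is impossible.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:general}]
By (B1) and (B3), $G_0$ is injective on $C\cap H=A$, and $\Lambda(G_0,H)\subset\Gamma$ is disjoint from $G_0(A)$.
So $(G_0,0)$ is adapted to $X_N=H$.
Applying Lemma~\ref{lem:step} $N$ times gives a map adapted to $X_0=X$.
Lemma~\ref{lem:reduction} then shows that $(X,\Phi)$ is linearizable.
\end{proof}

\subsection{The case without drift and its corollaries}

\ThmNoDrift*

\begin{proof}
\emph{Necessity.}
We use the notation of \S\ref{sec:necessity}.
Condition (A1) follows from (B1).
Condition (A3) holds because $F_0$ identifies $A$ with a $T$-invariant set, and a diagonal torus action has finitely many orbit types.
Among $r$ limits as in the definition of multiplicity, all but the first and the last lie in $C\setminus A$, where $DF_0\neq0$.
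They give $r-2$ separated active visits of a subsequence, so $r\leq d+2$ by Lemma~\ref{lem:linear}(d).
This proves (A2) and the statement about Jordan blocks.

For (A4), define $P(x)\coloneqq F^{-1}(0,F_0(x),0)$.
By Lemma~\ref{lem:linear}(b), this is a continuous equivariant retraction $W\to A$.
Let $x_n\to x\in W$ and $\Phi^{t_n}x_n\to y$.
It suffices to prove the conclusion of \eqref{eq:phase} along some subsequence of any given subsequence.
For bounded $(t_n)$ this follows from equivariance, so by symmetry assume $t_n\to+\infty$.
Then $x\in W\cap X^+$, which equals $W^+$ by (A1).

Let $K$ be a compact neighborhood of the closure of the forward orbit of $x$.
That closure contains the orbit of $P(x)$.
Let $b_n$ be the largest $b\leq t_n$ with $\Phi^{[0,b]}x_n\subset K$, so that $b_n\to\infty$.
Along a subsequence, $\Phi^{b_n}x_n\to y'\in W^-$ and $p_{x_n}(b_ns)\to q(s)$ for a polynomial $q$.

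We show that $q$ is constant.
If $W$ is dense, this holds because $DF_0\equiv0$.
Otherwise $A$ is a countable union of minimal sets, so $|F_0|$ takes countably many values on $A$.
For $0<s<1$, the limit points of $(\Phi^{b_ns}x_n)$ lie in $A$, so $|q(s)|$ is one of these values.
Hence $|q|$ is constant, and so is $q$.

It follows that $e^{i\Omega b_n}F_0(x)\to F_0(y')$, that is, $\Phi^{b_n}P(x)\to P(y')$.
In particular $P(y')\in\interior K$.
If $t_n-b_n\to\infty$, then $y'\in\partial K$ and $y'\in W^-\cap X^+=A$, so $y'=P(y')\in\interior K$, which is absurd.
So $t_n-b_n$ converges along a subsequence, and the conclusion of \eqref{eq:phase} follows from equivariance.

\emph{Sufficiency.}
Assume (A1)--(A4), and let $T$ be the torus acting on the closed set $A=\overline W\cap C$.
We verify (B1)--(B3) for large $N$.
If $[-L_n,L_n]$ is a long visit of $(x_n)$, then $(x_n)$ is bounded and accumulates only in $A$.
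So \eqref{eq:phase} gives $H_N=\overline W$, and (B1) follows from (A1).

Let $x_n\to a\in A$, and let $K$ be a compact neighborhood of $Ta$.
Suppose that the forward orbit of each $x_n$ leaves $K$, and let $b_n$ be maximal with $\Phi^{[0,b_n]}x_n\subset K$.
Then $b_n\to\infty$, and along a subsequence $\Phi^{b_n}x_n\to y\in\partial K\cap W^-$.
By \eqref{eq:phase}, $P(y)\in Ta$, so $y\neq P(y)$ and $y\notin A$.
By (A1), $y\notin X^+$.
Hence, along this subsequence,
\begin{equation}\label{eq:exit}
x_n\notin X^+\text{ for large }n,\quad\text{and }(\Phi^{t_n}x_n)\text{ diverges whenever }t_n-b_n\to\infty.
\end{equation}
The time-reversed statement also holds.

Say that $(z_n)$ \emph{approaches} $A$ if $(\Phi^{t_n}z_n)$ converges to a point of $A$ for some times $t_n$.
No excursion approaches $A$.
Indeed, by symmetry we could otherwise write a subsequence of it as $z_n=\Phi^{t_n}x_n$, with $x_n\to a\in A$ and $t_n>0$.
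Divergence forces $t_n-b_n\to\infty$.
Then \eqref{eq:exit} shows that the sequence lies in no $\hat K^+_k$.

To prove (B2), take a sequence in $X\setminus W$.
If a subsequence approaches $A$, translate time so that $x_n\to a\in A$, and let $K$ be as above.
The components of $\{t:\Phi^tx_n\in K\}$ containing $0$ form a long visit.
By \eqref{eq:exit} and its time reversal, this single visit is complete along a subsequence.
If no subsequence approaches $A$, then the number of separated short visits of any subsequence is at most the multiplicity.
A family of such visits whose size is maximal among all subsequences is complete.

To prove (B3), extend the torus action to the one-point compactification $A\cup\{\infty\}$ and apply Mostow's theorem.
Diagonalize the representation and subtract the image of $\infty$, which is a fixed vector.
This gives an embedding $f_0\colon A\cup\{\infty\}\to\C^\ell$ with $f_0(\infty)=0$ and $f_0\circ\Phi^t=e^{i\Omega t}f_0$.
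Set $\Gamma\coloneqq\{0\}$, and define
\[
f\coloneqq f_0\circ P\quad\text{on }W,\qquad f\coloneqq0\quad\text{on }\overline W\setminus W.
\]

By \eqref{eq:phase}, the limit set of a bounded half-orbit of $z\in W$ lies in $TP(z)$.
So if $z_n\in\overline W$ and $f(z_n)\not\to0$, then a subsequence of $(z_n)$ approaches $A$.
This proves (B3)(a).
Together with \eqref{eq:phase}, it also proves that $f$ is continuous at the points of $\overline W\setminus W$.

For continuity at the points of $W$, it suffices to show that $W$ is open in $\overline W$.
Suppose that $z_n\in\overline W\setminus W$ converges to a point of $W$.
The orbit closure of that point meets $A$, so a subsequence of $(z_n)$ approaches $A$.
Then \eqref{eq:exit} and its time reversal give $z_n\notin X^+\cup X^-$ for some $n$.
This contradicts $\overline W\subset X^+\cup X^-$.

Finally, in (B3)(b) pass to a subsequence with $x_n\to a\in A$, and let $q$ be the constant $f(a)$.
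The first assertion follows from \eqref{eq:phase}.
The second is vacuous, since no excursion approaches $A$.
Theorem~\ref{th:general} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:poly}]
By Poincar\'e-Bendixson theory, every orbit diverges in both directions and meets each transverse arc at most once.
In particular $W=\varnothing$.
Two distinct orbits are called inseparable if any two transverse arcs crossing them are met by a common orbit.
If $x_n\to x$, $|t_n|\to\infty$, and $\Phi^{t_n}x_n\to y$, then the orbits of $x$ and $y$ are therefore distinct and inseparable.
A zero-free polynomial vector field on $\R^2$ has only finitely many orbits that are inseparable from another orbit \cite{Markus,SS}.
So the multiplicity is finite, and $X^{(1)}$ is a finite union of properly embedded orbits.
Hence $X^{(2)}=\varnothing$, and Corollary~\ref{co:wandering} applies.
\end{proof}

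\begin{proof}[Proof of Corollary~\ref{co:HG}]
If the flow is linearizable, then (A3) shows that $A$ is a union of compact minimal sets, hence of equilibria.

Conversely, suppose that $A$ is the finite set of equilibria, so that (A3) is trivial.
The limit set of a bounded half-orbit is a connected subset of $A$.
So the bounded half-orbit of each $x\in W$ converges to an equilibrium $P(x)$.

Let $x_n\to x$, $t_n\to+\infty$, and $\Phi^{t_n}x_n\to y$.
By pseudoconvexity the segments $\Phi^{[0,t_n]}x_n$ lie in one compact set $K$, so $x\in W^+$ and $y\in W^-$.
Choose disjoint closed neighborhoods $U_a$ of the points $a\in A$.
By compactness there is $b>0$ such that $\Phi^{[-b,b]}z\subset K$ implies $z\in\bigcup_aU_a$.
Each connected set $\Phi^{[b,t_n-b]}x_n$ thus lies in a single $U_a$, and so $P(x)=P(y)$.
With its time reversal, this proves \eqref{eq:phase}.

If $x_n\in W^\pm$, $P(x_n)=a$, and $x_n\to x$, choose $t_n\to\pm\infty$ with $\Phi^{t_n}x_n\to a$.
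The preceding paragraph gives $x\in W^\pm$ and $P(x)=a$.
So the sets $W^\pm$ are closed and $P$ is continuous, which gives (A4).
It follows that $X^\pm=W^\pm$ and $C=A$.
Hence (A1) holds and the multiplicity is at most $2$, so Theorem~\ref{th:nodrift} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{th:general} characterizes, up to topological conjugacy, the locally compact invariant subsets of finite-dimensional linear flows.
It thereby answers the $C^0$ case of the question in \cite[\S4]{KA}.
For flows with countably many compact minimal sets, Theorem~\ref{th:nodrift} gives a simpler criterion in terms of depth, multiplicity, torus symmetry, and two-sided asymptotic phase.

Two problems remain.
The first is linearizability by $C^k$ embeddings with $k\geq1$.
Our conditions are necessary there, but our construction gives no control of derivatives.
The second is the least dimension of a linearizing embedding.
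Example~\ref{ex:punctures} shows that it is unbounded even among smooth flows without equilibria on planar domains.
The same example shows that a search restricted to Koopman eigenfunctions can fail for a flow that is exactly linearizable.

\begin{thebibliography}{99}

\bibitem{KA}
M.~D. Kvalheim and P.~Arathoon, \emph{Linearizability of flows by embeddings}, arXiv:2305.18288.

\bibitem{McCann}
R.~McCann, \emph{Asymptotically stable dynamical systems are linear}, Pacific J. Math. \textbf{81} (1979), 475--479.

\bibitem{KS}
M.~D. Kvalheim and E.~D. Sontag, \emph{Global linearization of asymptotically stable systems without hyperbolicity}, arXiv:2502.07708.

\bibitem{LOS}
Z.~Liu, N.~Ozay, and E.~D. Sontag, \emph{Properties of immersions for systems with multiple limit sets with implications to learning Koopman embeddings}, Automatica (2025), arXiv:2312.17045.

\bibitem{AK}
P.~Arathoon and M.~D. Kvalheim, \emph{Koopman embedding and super-linearization counterexamples with isolated equilibria}, arXiv:2306.15126.

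\bibitem{SHCZ}
X.~Shang, M.~Haseli, J.~Cort\'es, and Y.~Zheng, \emph{On the existence of Koopman linear embeddings for controlled nonlinear systems}, arXiv:2602.14537.

\bibitem{KatSus}
N.~Katayama and Y.~Susuki, \emph{On Lie-algebraic conditions for finite-dimensional Koopman bilinear embeddings of control-affine systems}, arXiv:2611.20438.

\bibitem{BS}
N.~P. Bhatia and G.~P. Szeg\H{o}, \emph{Stability Theory of Dynamical Systems}, Springer, 1970.

\bibitem{BW}
A.~Berger and A.~Wynne, \emph{On the classification of finite-dimensional linear flows}, J. Dynam. Differential Equations, doi:10.1007/s10884-018-9717-4, arXiv:1806.03385.

\bibitem{AH}
R.~Archbold and A.~an Huef, \emph{Strength of convergence in the orbit space of a transformation group}, arXiv:math/0508342.

\bibitem{Michael}
E.~Michael, \emph{Continuous selections. I}, Ann. of Math. \textbf{63} (1956), 361--382.

\bibitem{DH}
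J.~J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{DA}
J.~Dugundji and H.~A. Antosiewicz, \emph{Parallelizable flows and Lyapunov's second method}, Ann. of Math. \textbf{73} (1961), 543--555.

\bibitem{Mostow}
G.~D. Mostow, \emph{Equivariant embeddings in Euclidean space}, Ann. of Math. \textbf{65} (1957), 432--446.

\bibitem{Markus}
L.~Markus, \emph{Topological types of polynomial differential equations}, Trans. Amer. Math. Soc. \textbf{171} (1972), 157--178.

\bibitem{SS}
S.~Schecter and M.~F. Singer, \emph{Planar polynomial foliations}, Proc. Amer. Math. Soc. \textbf{79} (1980), 649--656.

\end{thebibliography}

\end{document}
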